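\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\ospan}{\overline{Span}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\title[Spectral synthesis and a division estimate]
{Spectral synthesis in de Branges spaces\\ and a division estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baranov, Belov and Borichev which
lists the de Branges spaces where all $M$-bases of reproducing kernels are
strong. The lacunary spaces on their list turn out to be exactly those in
which division by $z-w$ has norm $O(1/|w|)$. When this estimate holds,
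synthesis follows by passing to a weak limit. When it fails and the spectral
measure is infinite, a counterexample is obtained from Baire's theorem and
the selection of a Riesz subsequence. This construction needs no case
distinctions and no fixed point argument.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Systems of reproducing kernels in de Branges spaces}

A complete and minimal system $\{x_n\}$ in a Hilbert space is called
{\it exact}. It is an {\it $M$-basis} if its biorthogonal system
$\{\tilde x_n\}$ is complete too. An $M$-basis is {\it strong}, or
{\it admits spectral synthesis}, if each vector $x$ lies in
$\ospan\{(x,\tilde x_n)x_n\}$. We use the standard equivalent form of this
condition: all {\it mixed systems}
$\{\tilde x_n\}_{n\in N_1}\cup\{x_n\}_{n\in N_2}$, where $N_1,N_2$ partition
the index set, are complete.

We describe de Branges spaces by their {\it spectral data} $(T,\mu)$, as in
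\cite{bbb}; this description goes back to \cite[Theorem 22]{br}. Let
$T=\{t_n\}$ be an infinite increasing real sequence, one-sided or two-sided,
without finite limit points. Let $\mu=\sum_n\mu_n\delta_{t_n}$, where
$\mu_n>0$ and $\sum_n\mu_n/(1+t_n^2)<\infty$. Let $A$ be an entire function,
real on $\rl$, whose zeros are simple and form the set $T$. The corresponding
de Branges space $\HH=\HH(E)$ consists of the entire functions
\begin{equation}
\label{model}
F_a(z)=A(z)\sum_n\frac{a_n\mu_n^{1/2}}{z-t_n},\qquad a=\{a_n\}\in\ell^2,
\end{equation}
with the norm $\|F_a\|=\|a\|_{\ell^2}$. Its reproducing kernel at
$\lambda\in\co$ is denoted by $k_\lambda$. The space has the
{\it strong $M$-basis property} if all its $M$-bases of the form
$\{k_\lambda\}_{\lambda\in\Lambda}$ are strong.

\subsection{The spaces in which synthesis always holds}

The sequence $T$ is {\it lacunary} if
$\liminf_{t_n\to+\infty}t_{n+1}/t_n>1$ and
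$\liminf_{t_n\to-\infty}t_n/t_{n+1}>1$. This is the same as to say that, for
some $\delta>0$,
\begin{equation}
\label{lac}
|t_k-t_n|\ge\delta\,(|t_k|+|t_n|),\qquad k\ne n.
\end{equation}
Our aim is a new proof of the main result of \cite{bbb}.

\begin{theorem}[Baranov, Belov, Borichev]
\label{main}
A de Branges space with spectral data $(T,\mu)$ has the strong $M$-basis
property if and only if either

\textup{(i)} $\sum_n\mu_n<\infty$, or

\textup{(ii)} $T$ is lacunary and there is $C>0$ such that, for all $n$,
\begin{equation}
\label{mu}
\sum_{|t_k|\le|t_n|}\mu_k+t_n^2\sum_{|t_k|>|t_n|}\frac{\mu_k}{t_k^2}
\le C\mu_n.
\end{equation}
\end{theorem}

The proof rests on the observation that (ii) is equivalent to the
{\it division estimate}
\begin{equation}
\label{div}
\Big\|\frac{wF}{z-w}\Big\|\le C\|F\|
\qquad\text{whenever } F\in\HH,\ w\in\co,\ F(w)=0.
\end{equation}
Apart from textbook analysis, the only outside result we use is M.~G.~Krein's
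theorem on entire functions of bounded type, which is also used in \cite{bbb}.
The other theorems of \cite{bbb}, on Fock-type spaces and on the size of the
defect, are not considered here.

\subsection{Earlier work}

The first $M$-bases of reproducing kernels in de Branges spaces that are not
strong were found in \cite{bbb0}. There, and in \cite{bbb}, one has to produce
two Cauchy transforms with infinitely many common zeros. In \cite{bbb} the
necessity part of Theorem \ref{main} is divided into four cases. One of them
relies on a theorem from \cite{bb}. In each of the other three an infinite
system of equations is solved, and the solution is turned into an $M$-basis by
estimating infinite products. The sufficiency of (ii) is proved with the help
of a lemma from \cite{bbb0} and a second orthogonal basis of kernels.

Later, Baranov \cite{bar} simplified several related results and extended them
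to nonreal $T$; in his counterexamples the measure is part of the
construction. Baranov, Belov and Kulikov \cite{bbk} found a wider class of
examples in the Paley--Wiener space, again by a fixed point argument. For a
survey see \cite{bbs}. We know of no proof of Theorem \ref{main} other than
the original one.

Several of our ingredients come from earlier work. The function $R$ of
Section \ref{suff} and the argument for case (i) are essentially those of
\cite[Section 4]{bbb}. We write $R$ in terms of a difference quotient
familiar from de Branges' book \cite{br}, and the idea of controlling $R$ by
the completeness of the kernels appears in \cite[Section 2]{bbb0}. Generating
functions are obtained in \cite{bbb0,bbb} by moving a sparse set of zeros of
an element of $\HH$. We do this by multiplying by a Cauchy transform, as in an
explicit example of \cite{bbk}. Completeness of the biorthogonal system is
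checked by the method of \cite{bb,bbb}. The new points are the role of
\eqref{div} in both directions, and the replacement of the common zeros by two
classical tools: condensation of singularities \cite{bs} and the Hilbert space
case of the Bessaga--Pe\l czy\'nski selection principle \cite{bp}. We prove
what we need of both.

\medskip
{\bf Organization of the paper.} Section \ref{prel} collects standard facts.
Section \ref{plan} relates (ii) to \eqref{div} and outlines the argument.
Sufficiency is proved in Section \ref{suff} and necessity in
Section \ref{nec}.

\smallskip
{\bf Notations.} We write $U\lesssim V$ or $V\gtrsim U$ if $U\le CV$ with $C$
independent of the running variable, and $U\asymp V$ if
$U\lesssim V\lesssim U$. The zero set of $F$ is $\ZZ_F$. Norms and inner
products of functions are taken in the variable $z$. Asymptotic relations at
the points $iy$ refer to $y\to\pm\infty$.

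\section{Preliminaries on de Branges spaces and Cauchy transforms}
\label{prel}

\subsection{Division and generating functions}

For any entire function $X$ put
$$
\widehat X(n)=\frac{X(t_n)}{A'(t_n)\mu_n^{1/2}},
$$
so that $\widehat F_a(n)=a_n$. Norm convergence in $\HH$ implies locally
uniform convergence. A bounded sequence which converges pointwise to an
element of $\HH$ converges to it weakly.

\begin{lemma}
\label{ldiv}
Let $F=F_a$ vanish at $w$. Then $Y=F/(z-w)$ belongs to $\HH$, and
$\widehat Y(k)=a_k/(t_k-w)$ for $t_k\ne w$. If $t_n$ is a point of $T$ nearest
to $w$, then
\begin{equation}
\label{coef}
\widehat Y(n)=\mu_n^{-1/2}\sum_{k\ne n}\frac{a_k\mu_k^{1/2}}{w-t_k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=F/A$. Either $w\notin T$ and $f(w)=0$, or $w=t_n$ and $a_n=0$. In both
cases $f$ is analytic at $w$ and
$$
\frac{f(z)}{z-w}=\frac{f(w)}{z-w}
+\sum_{t_k\ne w}\frac{a_k\mu_k^{1/2}}{(t_k-w)(z-t_k)}.
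$$
This is an expansion of $Y/A$ as in \eqref{model}. For $w=t_n$ the first term
gives \eqref{coef}. For $w\notin T$, \eqref{coef} restates the equality
$f(w)=0$.
\end{proof}

Let $\{k_\lambda\}_{\lambda\in\Lambda}$ be exact. Fix $\lambda_0\in\Lambda$,
let $H$ be the corresponding element of the biorthogonal system, and put
$G=(z-\lambda_0)H$. Then $g_{\lambda_0}:=H\in\HH$, and for every other zero
$\lambda$ of $G$,
\begin{equation}
\label{gl}
g_\lambda:=\frac{G}{z-\lambda}=H+(\lambda-\lambda_0)\frac{H}{z-\lambda}\in\HH.
\end{equation}
No nonzero element of $\HH$ vanishes on $\Lambda$. Hence $G\notin\HH$, the
zeros of $G$ are simple, and $\ZZ_G=\Lambda$. Up to normalization,
$\{g_\lambda\}_{\lambda\in\Lambda}$ is the biorthogonal system. We call $G$
the {\it generating function}.

\subsection{Cauchy transforms}

By a {\it Cauchy transform} we mean a function
$$
\psi(z)=\sum_n\frac{c_n}{z-x_n},\qquad \sum_n\frac{|c_n|}{1+|x_n|}<\infty,
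$$
where the $x_n$ are distinct real points without finite limit points. For
example, $F/A$ is a Cauchy transform for each $F\in\HH$. We need three
elementary properties.

\smallskip
(C1) $\psi(iy)\to0$. If $\{c_n\}\in\ell^1$, then $iy\,\psi(iy)\to\sum_nc_n$.

\smallskip
(C2) If all $c_n>0$, then the zeros of $\psi$ are real and simple, and
$|\psi(iy)|\gtrsim|y|^{-1}$.

\smallskip
(C3) $\psi$ belongs to the field $\NN$ of meromorphic functions in $\co$ which
are quotients of bounded analytic functions in each of the half-planes
$\co_+$ and $\co_-$.

\smallskip
Property (C1) follows by dominated convergence. For (C2), note that
$\operatorname{Im}\psi(z)=-\operatorname{Im}z\sum_nc_n|z-x_n|^{-2}$ and that
$\psi'<0$ on $\rl$ away from the poles. For (C3) it suffices to take
$c_n\ge0$, and then $1/(\psi\mp i)$ is bounded in $\co_\pm$.

{\it Krein's theorem} says that a nonzero entire function $Q\in\NN$ is of
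exponential type, and that its type is the larger of the two numbers
$\limsup_{y\to+\infty}y^{-1}\log|Q(\pm iy)|$ (see \cite{kr} or
\cite[Chapter 6]{rr}). We use it only through the following consequence.

\begin{lemma}
\label{liou}
If $Q\in\NN$ has finitely many poles and $Q(iy)=o(|y|)$, then $Q$ is a
rational function bounded at infinity. In particular, if $Q$ is entire, it is
constant.
\end{lemma}

\begin{proof}
Rational functions belong to $\NN$, so after subtracting the principal parts
we may assume that $Q$ is entire. By Krein's theorem, $(Q(z)-Q(0))/z$ is of
zero exponential type. It tends to zero along the imaginary axis, and
therefore vanishes identically by the Phragm\'en--Lindel\"of principle.
\end{proof}

\section{Plan of the proof of Theorem \ref{main}}
\label{plan}

\subsection{Reduction to the division estimate}

Define $\kappa_n\in[0,\infty)$ by
$$
\kappa_n^2=\frac{t_n^2}{\mu_n}\sum_{k\ne n}\frac{\mu_k}{(t_k-t_n)^2}.
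$$

\begin{lemma}
\label{kappa}
Condition \textup{(ii)} holds if and only if $K:=\sup_n\kappa_n<\infty$.
\end{lemma}

\begin{proof}
Under \eqref{lac} we have $|t_k-t_n|\asymp\max(|t_k|,|t_n|)$ for $k\ne n$, so
the left-hand side of \eqref{mu} is comparable to $\mu_n(1+\kappa_n^2)$. It
remains to see that $K<\infty$ implies \eqref{lac}. Keeping one term in each
of the sums for $\kappa_n$ and $\kappa_k$, we get
$K^2\ge\kappa_n\kappa_k\ge|t_kt_n|/(t_k-t_n)^2$. Hence
$$
(|t_k|+|t_n|)^2\le(t_k-t_n)^2+4|t_kt_n|\le(1+4K^2)(t_k-t_n)^2. \qedhere
$$
\end{proof}

\begin{lemma}
\label{lest}
Condition \textup{(ii)} implies the division estimate \eqref{div}.
\end{lemma}

\begin{proof}
Let $F=F_a$, $w$, $Y$ and $t_n$ be as in Lemma \ref{ldiv}. For $k\ne n$ we
have $2|t_k-w|\ge|t_k-t_n|\ge\delta|t_k|$. Thus
$|w|\le(1+2/\delta)|t_k-w|$ and $|w\widehat Y(k)|\le(1+2/\delta)|a_k|$.

It remains to estimate $\widehat Y(n)$. If $|w|>2|t_n|$, then
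$|w\widehat Y(n)|=|wa_n|/|t_n-w|\le2|a_n|$. Otherwise, by \eqref{coef} and the
Cauchy--Schwarz inequality,
$$
|w\widehat Y(n)|\le\frac{4|t_n|}{\mu_n^{1/2}}
\sum_{k\ne n}\frac{|a_k|\mu_k^{1/2}}{|t_k-t_n|}\le4K\|F\|. \qedhere
$$
\end{proof}

The converse to Lemma \ref{lest} is contained in Lemma \ref{bad} below.

\subsection{Outline of the proof}

Let $F\in\HH$ have zeros $s_j$ with $|s_j|\to\infty$. The functions
$s_jF/(s_j-z)$ converge to $F$ pointwise. If they are bounded in norm, they
converge weakly, so they cannot all be orthogonal to $F$ unless $F=0$. This is
the contradiction we reach under (ii). If their norms tend to infinity, then
after normalization they converge weakly to zero, and $F$ lies outside the
closed span $V$ of a suitable subsequence. We then take a generic $H\in V$
with positive coefficients, and $(z-\lambda_0)H$ is the generating function of
a counterexample.

\section{Sufficiency of (i) and (ii)}
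\label{suff}

Let $\{k_\lambda\}_{\lambda\in\Lambda}$ be an $M$-basis with generating
function $G=(z-\lambda_0)H$. Suppose that a nonzero function $F=F_a$ is
orthogonal to one of the mixed systems. Then
\begin{equation}
\label{orth}
F(\lambda)\,(g_\lambda,F)=0,\qquad\lambda\in\Lambda.
\end{equation}
For $w\in\co$ consider
\begin{equation}
\label{bez}
B_w(z)=\frac{G(z)F(w)-F(z)G(w)}{z-w}
=F(w)H(z)+(w-\lambda_0)\,\frac{F(w)H(z)-H(w)F(z)}{z-w}.
\end{equation}
By Lemma \ref{ldiv}, $B_w\in\HH$. Put
$U(w)=(B_w,F)=\sum_n\widehat B_w(n)\overline{a_n}$. The terms of this series
are entire in $w$, and
$$
\widehat B_w(n)=\frac{a_nG(w)-\widehat G(n)F(w)}{w-t_n},\qquad
\widehat G(n)=(t_n-\lambda_0)\widehat H(n).
$$
So the series converges locally uniformly, $U$ is entire, and
\begin{equation}
\label{U}
U=Gm-F\varphi,\qquad
m(w)=\sum_n\frac{|a_n|^2}{w-t_n},\qquad
\varphi(w)=\sum_n\frac{\widehat G(n)\overline{a_n}}{w-t_n}.
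\end{equation}
Both $m$ and $\varphi$ are Cauchy transforms, and by (C1),
\begin{equation}
\label{asym}
iy\,m(iy)\to\|F\|^2\ne0,\qquad\varphi(iy)\to0.
\end{equation}
Finally, $B_\lambda=F(\lambda)g_\lambda$ for $\lambda\in\Lambda$, so
\eqref{orth} says that $U$ vanishes on $\Lambda$.

\subsection{(i) $\Longrightarrow$ strong $M$-basis property}

If $\sum_n\mu_n<\infty$, then by (C1)
$$
L(X):=\lim_{|y|\to\infty}\frac{iy\,X(iy)}{A(iy)}
=\sum_n\widehat X(n)\mu_n^{1/2}
$$
is a nonzero bounded functional on $\HH$. Since $\{g_\lambda\}$ is complete,
$L(g_\lambda)\ne0$ for some $\lambda$. Therefore $G(iy)/A(iy)$ has a nonzero
limit, and $F(iy)/G(iy)=O(|y|^{-1})$. The function
$$
R=\frac UG=m-\frac FG\,\varphi
$$
is entire and belongs to $\NN$. By \eqref{asym}, $iy\,R(iy)\to\|F\|^2\ne0$. In
particular $R(iy)\to0$, so $R\equiv0$ by Lemma \ref{liou}. This is a
contradiction.

\subsection{(ii) $\Longrightarrow$ strong $M$-basis property}

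{\it Step 1: $U\equiv0$.} By Lemma \ref{lest} we may apply \eqref{div} to the
last fraction in \eqref{bez}. This gives
$$
|U(w)|\lesssim|F(w)|+|H(w)|,\qquad|w|\ge1.
$$
Hence $c=\{\widehat U(n)\}\in\ell^2$ and $U(iy)/A(iy)\to0$. The function
$(U-F_c)/A$ is entire, belongs to $\NN$ by \eqref{U}, and tends to zero along
the imaginary axis. By Lemma \ref{liou}, $U=F_c\in\HH$. As $U$ vanishes on
$\Lambda$, we get $U\equiv0$. Thus
$$
q:=\frac GF=\frac\varphi m .
$$

{\it Step 2: $q$ has infinitely many poles.} By \eqref{asym},
$q(iy)=o(|y|)$. If $q$ had finitely many poles, then by Lemma \ref{liou} it
would be a linear combination of $1$ and of fractions $(z-s)^{-l}$, where $F$
vanishes at $s$ to order at least $l$. Lemma \ref{ldiv} would then give
$G=qF\in\HH$, which is false.

\smallskip
{\it Step 3: passing to the weak limit.} Let $s$ be a pole of $q$. Then
$F(s)=0$. If $s=t_n$ for some $n$, then $a_n=0$ and the $n$th terms of $m$ and
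$\varphi$ are absent. So in any case $m$ and $\varphi$ are analytic at $s$,
and consequently $m(s)=0$. By Lemma \ref{ldiv},
$$
\Big(\frac F{s-z},F\Big)=\sum_{t_k\ne s}\frac{|a_k|^2}{s-t_k}=m(s)=0.
$$
Take poles $s_j$ with $|s_j|\to\infty$. The functions $s_jF/(s_j-z)$ are
orthogonal to $F$, are bounded in $\HH$ by \eqref{div}, and converge to $F$
pointwise, hence weakly. Thus $\|F\|^2=0$, a contradiction. \qed

\section{Construction of $M$-bases which are not strong}
\label{nec}

We shall apply Baire's theorem twice in the complete metric space $\ell^2_+$
of nonnegative sequences in $\ell^2$. Let $\{e_k\}$ be the standard basis of
$\ell^2$. The following subsets of $\ell^2_+$ are open and dense.

\smallskip
(B1) The set $\{a: L(a)\ne0\}$, where $L$ is a nonzero bounded functional on
$\ell^2$. Indeed, a zero of $L$ can be moved by $\vep e_k$ with $L(e_k)\ne0$.

\smallskip
(B2) The complement of a compact set. Indeed, the sequence
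$\{a+\vep e_k\}_k$ has no convergent subsequence.

\subsection{A function for which the division estimate fails}

\begin{lemma}
\label{bad}
If \textup{(ii)} fails, then there is $F=F_a$ with all $a_n>0$ such that
$$
\sup_{s\in\ZZ_F}\Big\|\frac{sF}{z-s}\Big\|=\infty.
$$
\end{lemma}

\begin{proof}
For $r\in\mathbb N$ let $O_r$ be the set of those $a\in\ell^2_+$ for which
$F_a$ has a zero $s$ with $\|sF_a/(z-s)\|>r$. By Baire's theorem and (B1),
applied to the coordinate functionals, it suffices to show that each $O_r$ is
open and dense.

Let $a\in O_r$, let $s$ be a zero as above, and let $a^{(j)}\to a$. By
Hurwitz's theorem, the functions $F_{a^{(j)}}$ have zeros $s^{(j)}\to s$. Then
$s^{(j)}F_{a^{(j)}}/(z-s^{(j)})\to sF_a/(z-s)$ locally uniformly. Fatou's
lemma, applied to the coefficients, shows that $a^{(j)}\in O_r$ for large $j$.
So $O_r$ is open.

Now let $a\in\ell^2_+$ be finitely supported and let $\vep>0$. By Lemma
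\ref{kappa} there is $n$ with $a_n=0$ and $\vep\kappa_n>4r$. Define a real
sequence $u$ of norm $\kappa_n$ by
$$
u_n=0,\qquad u_k=\frac{t_n\mu_k^{1/2}}{\mu_n^{1/2}(t_n-t_k)},\quad k\ne n.
$$
If $c\in\ell^2_+$ and $c_n=0$, then $F_c(t_n)=0$, and by \eqref{coef} the
$n$th coefficient of $t_nF_c/(z-t_n)$ equals $(c,u)$. Hence such a $c$ lies in
$O_r$ as soon as $|(c,u)|>r$. The positive or the negative part of $u$ has
norm at least $\kappa_n/2$. Normalizing it, we get a unit vector
$b\in\ell^2_+$ with $b_n=0$ and $\vep|(b,u)|>2r$. Therefore $a$ or $a+\vep b$
lies in $O_r$. So $O_r$ is dense.
\end{proof}

\subsection{Necessity in Theorem \ref{main}}

Assume that (i) and (ii) both fail. Take $F$ from Lemma \ref{bad}, normalized
by $\|F\|=1$. It does not vanish on $T$, and by (C2) its zeros are real and
simple.

\smallskip
{\it Step 1: a Riesz sequence.} Choose distinct zeros $s_j$ of $F$, $j\ge1$,
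such that $|s_j|\to\infty$ and $\rho_j:=\|F/(z-s_j)\|^{-1}\le2^{-j}|s_j|$. The
unit vectors
$$
v_j=\frac{\rho_jF}{z-s_j}
$$
tend to zero pointwise, hence weakly. Put $v_0=F$. Passing to a subsequence of
$\{s_j\}$, we may assume that $\sum_{j=0}^{k-1}|(v_j,v_k)|\le2^{-k-2}$ for all
$k\ge1$. Then
\begin{equation}
\label{riesz}
\frac12\sum_{j\ge0}|b_j|^2\le\Big\|\sum_{j\ge0}b_jv_j\Big\|^2
\le\frac32\sum_{j\ge0}|b_j|^2,\qquad\{b_j\}\in\ell^2.
\end{equation}
In particular,
$$
F\notin V:=\ospan\{v_j:j\ge1\}.
$$
Put $\Lambda_2=\ZZ_F\setminus\{s_j\}_{j\ge1}$. The function $F$ and all
functions in $V$ vanish on $\Lambda_2$.

\smallskip
{\it Step 2: the generating function.} For $b=\{b_j\}_{j\ge1}\in\ell^2$ put
$$
H_b=\sum_{j\ge1}b_jv_j=Fp_b,\qquad
p_b(z)=\sum_{j\ge1}\frac{b_j\rho_j}{z-s_j}.
$$
Since $\rho_j\le2^{-j}|s_j|$, the function $p_b$ is a Cauchy transform, and
$b\mapsto p_b(x)$ is a nonzero bounded functional for each $x$ in the
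countable set $T\cup\Lambda_2$. The sets
$$
\Big\{X\in\HH:\ \sum_n(1+t_n^2)|\widehat X(n)|^2\le r\Big\},
\qquad r\in\mathbb N,
$$
are compact because $|t_n|\to\infty$. By \eqref{riesz}, so are their preimages
under $b\mapsto H_b$. Thus (B1), (B2) and Baire's theorem provide
$b\in\ell^2_+$ such that, with $H=H_b$ and $p=p_b$,
$$
b_j>0\ \text{ for all }j,\qquad p\ne0\ \text{ on }T\cup\Lambda_2,\qquad
\{t_n\widehat H(n)\}\notin\ell^2.
$$
The poles of $p$ cancel the zeros $s_j$ of $F$. So, by (C2), the zeros of
$H=Fp$ are real and simple, lie outside $T$, and form the disjoint union of
$\ZZ_p$ and $\Lambda_2$. Choose $\lambda_0\in\rl\setminus(T\cup\ZZ_H)$ and put
$$
G=(z-\lambda_0)H,\qquad\Lambda_1=\{\lambda_0\}\cup\ZZ_p,\qquad
\Lambda=\ZZ_G=\Lambda_1\cup\Lambda_2.
$$
Then $G$ has simple zeros, and $G\notin\HH$ because
$\{\widehat G(n)\}\notin\ell^2$. The functions $g_\lambda=G/(z-\lambda)$ lie
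in $\HH$ by \eqref{gl} and, up to normalization, are biorthogonal to
$\{k_\lambda\}_{\lambda\in\Lambda}$.

\smallskip
{\it Step 3: both systems are complete.} Applying (C2) to $F/A$ and to $p$, we
get $|G(iy)/A(iy)|\gtrsim|y|^{-1}$. Let $\psi$ be a Cauchy transform which has
its poles in $T$ and vanishes on $\Lambda$. Then $A\psi/G$ is entire, belongs
to $\NN$, and is $o(|y|)$ on the imaginary axis. By Lemma \ref{liou},
\begin{equation}
\label{const}
A\psi=cG\qquad\text{for some }c\in\co.
\end{equation}

If $X\in\HH$ vanishes on $\Lambda$, take $\psi=X/A$. Then $X=cG$, and $c=0$
since $G\notin\HH$. So $\{k_\lambda\}_{\lambda\in\Lambda}$ is complete.

If $X\in\HH$ is orthogonal to all $g_\lambda$, take
$$
\psi(z)=\sum_n\frac{\widehat G(n)\overline{\widehat X(n)}}{z-t_n},
$$
so that $\psi(\lambda)=-(g_\lambda,X)=0$ for $\lambda\in\Lambda$. Evaluating
\eqref{const} at $t_n$, where $G\ne0$, gives
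$\overline{\widehat X(n)}=c\mu_n^{1/2}$. Since $\sum_n\mu_n=\infty$, we have
$c=0$ and $X=0$. So $\{k_\lambda\}_{\lambda\in\Lambda}$ is an $M$-basis.

\smallskip
{\it Step 4: an incomplete mixed system.} For $\lambda\in\ZZ_p$ we have
$$
\frac{H(z)}{z-\lambda}=F(z)\,\frac{p(z)-p(\lambda)}{z-\lambda}
=\sum_{j\ge1}\frac{b_j}{s_j-\lambda}\,v_j(z),
$$
and this function lies in $V$. Since $H\in V$, \eqref{gl} shows that
$g_\lambda\in V$ for all $\lambda\in\Lambda_1$. Let $P_V$ be the orthogonal
projection onto $V$. By Step 1, the function $F-P_VF$ is nonzero, is
orthogonal to $V$, and vanishes on $\Lambda_2$. It is therefore orthogonal to
$$
\{g_\lambda\}_{\lambda\in\Lambda_1}\cup\{k_\lambda\}_{\lambda\in\Lambda_2}.
$$
Thus the $M$-basis $\{k_\lambda\}_{\lambda\in\Lambda}$ is not strong, and
Theorem \ref{main} is proved. \qed

\end{document}
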